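\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ent}{Ent}

\title{The size and the number of matchings of graphs\\ via Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-empty graph with $n$ vertices, minimum degree $\delta$ and Laplacian eigenvalues $\mu_1\le\dots\le\mu_n$. Gu and Liu showed that if $\mu_2\ge r\mu_n$ with $0<r\le 1/2$, then $G$ has a matching of size at least $r(n-1)$. We prove that under the same condition, if $s=rn$ is an integer, then $G$ has at least
$$(1-o(1))^s\Big(\frac{\delta}{s}\Big)^s\frac{(n-s)!}{(n-2s)!}$$
matchings of size $s$, where $o(1)\to0$ as $s,\mu_n\to\infty$, uniformly in $r$ and $n$. This is asymptotically tight for every $r$. In particular, the condition $2\mu_2\ge\mu_n$ of Brouwer and Haemers forces at least $((1-o(1))\delta/\e)^{n/2}$ perfect matchings when $n$ is even. Moreover, $\mu_2\ge r\mu_n$ can be weakened to $\delta\ge r\mu_n$ once $\mu_2$ exceeds an absolute constant. For the matching number the best such constant is $2$, and we also give a tight bound for smaller $\mu_2$.
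\end{abstract}

\section{Introduction}
All graphs below are finite and simple and have at least one edge. The graph $G=(V,E)$ has $n$ vertices and minimum degree $\delta$. A {\bf matching} is a set of edges no two of which share a vertex, and it is {\bf perfect} if it covers $V$. We write $m_s(G)$ for the number of matchings with $s$ edges. The largest $s$ with $m_s(G)>0$ is the {\bf matching number} $\alpha'(G)$. It is given by the {\bf Berge-Tutte Formula}.

\begin{theorem}[Berge~\cite{Berge}]\label{bt}
We have $\alpha'(G)=\min_{S\subseteq V}\big\{|S|+\sum_C\lfloor |C|/2\rfloor\big\}$, where $C$ runs over the components of $G-S$.
\end{theorem}

The {\bf Laplacian matrix} of $G$ is the matrix of the quadratic form $\sum_{uv\in E}(f_u-f_v)^2$, and we denote its eigenvalues by $0=\mu_1\le\dots\le\mu_n$. Recall that $\mu_n$ exceeds the maximum degree by at least $1$, and that $\mu_2\le\delta$ unless $G$ is complete (see \cite{BHbook}). Brouwer and Haemers~\cite{BH} showed that graphs of even order with $2\mu_2\ge\mu_n$ have a perfect matching. Gu and Liu extended this to smaller ratios.

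\begin{theorem}[Gu and Liu~\cite{GL}]\label{gl}
If $0<r\le1/2$ and $\mu_2\ge r\mu_n$, then $\alpha'(G)\ge r(n-1)$.
\end{theorem}

Further Laplacian conditions for matchings appear in \cite{GH,GL2}. Recently Greaves and Zhu~\cite{GZ} proved Haemers' conjecture that a connected graph has toughness at least $\mu_2/(\mu_n-\delta)$. Together with Theorem~\ref{bt}, this gives the strongest improvement of Theorem~\ref{gl} that we know in the literature, namely
\begin{equation}\label{gz}
\alpha'(G)\ge\min\Big\{\frac{\mu_2}{\mu_n-\delta+\mu_2}\,n,\ \Big\lfloor\frac n2\Big\rfloor\Big\}.
\end{equation}
For the fractional matching number, Xue, Zhai and Shu~\cite{XZS} obtained the lower bound $\delta n/\mu_n$ when $\mu_n\ge2\delta$.

The number of perfect matchings has been studied mainly in dense or regular graphs. For even $n$, Cuckler and Kahn~\cite{CK} proved that $\delta\ge n/2$ forces at least $((1-o(1))\delta/\e)^{n/2}$ perfect matchings. Ebrahimnejad, Nagda and Oveis Gharan~\cite{ENO} gave a lower bound for regular graphs whose nontrivial adjacency eigenvalues are at most $\delta/11$ in absolute value. A recent entropy inequality of OpenAI~\cite{OAI} gives the bound $(\delta/\e^2)^{n/2}$ for regular graphs in which every odd cut has at least $\delta$ edges.

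\par\medskip
We strengthen Theorem~\ref{gl} in both the size and the number of the matchings. We begin with the size.

\begin{theorem}\label{size}
Let $G$ be a non-complete graph.
\\$(i)$ We have $\alpha'(G)\ge\lceil\rho(n-1)\rceil$, where
$$\rho=\min\Big\{\frac12,\ \ \frac{\delta}{\mu_n},\ \ \frac{\mu_2}{\mu_n}+\frac{\delta-\mu_2}{2(\delta-\mu_2+1)}\Big(1-\frac{\mu_2}{\mu_n}\Big)\Big\}.$$
$(ii)$ If $\mu_2\ge2$ or $\mu_n\ge2\delta+2$, then $\alpha'(G)\ge\min\{\lceil\delta n/\mu_n\rceil,\lfloor n/2\rfloor\}$.
\end{theorem}

Since $\mu_n\ge\delta+1$, the last two terms in $\rho$ are at least $(\mu_2+\delta)/(2\mu_n)$, which lies between $1/2$ and the coefficient of $n$ in (\ref{gz}). Both parts are tight. A bipartite graph with all degrees $d$ on one side and $d'\ge d+2$ on the other has $\mu_n=d+d'$ and $\alpha'=\delta n/\mu_n$, however small $\mu_2$ is. In Section~\ref{s2} we show that the third term of $\rho$ is attained as well, and that the constant in ``$\mu_2\ge2$'' cannot be lowered.

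\par\medskip
Our main theorem counts matchings. Call an integer $s$ with $1\le s\le n/2$ {\bf admissible} if
$$\frac{\delta n}{s}\ge\max\{\mu_n,\ 2\delta+1000-\mu_2\}.$$

\begin{theorem}\label{count}
For every $0<\varepsilon<1$ there is $s_0$ with the following property. If $s$ is admissible for $G$, and both $s$ and $\delta n/s$ are at least $s_0$, then
\begin{equation}\label{main}
m_s(G)\ge(1-\varepsilon)^s\Big(\frac\delta s\Big)^s\frac{(n-s)!}{(n-2s)!}.
\end{equation}
\end{theorem}

This is tight up to the factor $(1-\varepsilon)^s$ for every ratio $s/n$. Indeed, $K_{s,n-s}$ has $\delta=\mu_2=s$, $\mu_n=n$ and $m_s=(n-s)!/(n-2s)!$.

Suppose that the hypothesis of Theorem~\ref{gl} holds with $r=s/n$. Then $\delta/r\ge\mu_n$, also when $G$ is complete. Moreover $\mu_2\ge r\delta$, so $\delta/r+\mu_2-2\delta\ge(1-r)^2\delta/r\ge\mu_n/4$. Hence $s$ is admissible whenever $\mu_n\ge4000$, and we obtain the following.

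\begin{corollary}
$(i)$ If $r=s/n\le1/2$ and $\mu_2\ge r\mu_n$, then $(\ref{main})$ holds as soon as $s$ and $\mu_n$ are large in terms of $\varepsilon$.
\\$(ii)$ If $n$ is even, $\mu_n\le2\delta$ and $\mu_2\ge1000$, then $G$ has at least $((1-o(1))\delta/\e)^{n/2}$ perfect matchings, where $o(1)\to0$ as $\delta\to\infty$, uniformly in $n$.
\end{corollary}

Every graph satisfies $\mu_n\le n$ and $\mu_2\ge2\delta-n+2$. Thus (ii) contains the bound of Cuckler and Kahn for $\delta\ge n/2+500$ and extends it to sparse graphs. The proof also shows that the matchings can be spread over the edges.

\begin{theorem}\label{spread}
If $n\ge1000$ and $s$ is admissible, then there is a random matching of size $s$ that contains each edge with probability at most $\frac{2s}{\delta(n-s)}$.
\end{theorem}

For tightness, let $s>1000$, let $t=n-s+1$ be even, and let $G$ be the join $(s-1)K_1\vee\frac t2K_2$. Then $\delta=s$, $\mu_2=s-1$ and $\mu_n=n$, so the bound is $2/(n-s)$. Every matching of size $s$ uses an edge of $\frac t2K_2$, so some edge has probability at least $2/(n-s+1)$. For $n=2s$ this graph has $\frac{s+1}2(s-1)!<s!$ perfect matchings, so (\ref{main}) is false with $\varepsilon=0$.

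We have not determined the best constant in the definition of admissibility; it lies between $2$ and $1000$. Also, Theorem~\ref{count} covers sizes up to $\delta n/\mu_n$ rounded down, whereas Theorem~\ref{size} rounds up.

\par\medskip
Section~\ref{s2} deals with Theorem~\ref{size}. Section~\ref{s3} contains the key lemma, which turns the eigenvalue conditions into a point of large entropy in the perfect matching polytope, and the proof of Theorem~\ref{spread}. Theorem~\ref{count} is proved in Section~\ref{s4}.

\section{Proof and tightness of the bound on the matching number}\label{s2}

For a vertex set $U$, let $\partial U$ be the set of edges with exactly one end in $U$, and let $E[U]$ be the set of edges with both ends in $U$. For a vector $x$ and a set $A$ of coordinates, put $x(A)=\sum_{i\in A}x_i$. The Laplacian of a graph with positive edge weights $a_e$ has the quadratic form $\sum a_{uv}(f_u-f_v)^2$. By the Rayleigh principle,
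\begin{equation}\label{ray}
\sum_{uv\in E}a_{uv}\|f_u-f_v\|^2\le\mu_n\sum_{v}\|f_v\|^2
\quad\text{and}\quad
a(\partial U)\ge\mu_2|U|\Big(1-\frac{|U|}n\Big)
\end{equation}
for all Euclidean vectors $f_v$ and all $U\subseteq V$.

The next lemma comes from \cite{GZ}. We include a proof that also covers disconnected graphs.

\begin{lemma}[Greaves and Zhu~\cite{GZ}]\label{cut}
Let $\mu\ge\mu_n$ and $S\subseteq V$. For each component $C_i$ of $G-S$, put $n_i=|C_i|$ and $d_i=|\partial C_i|/n_i$. Then $|S|\ge\sum_i n_id_i/(\mu-d_i)$, and $d_i<\mu_2$ for at most one $i$.
\end{lemma}
\begin{proof}
Note that $d_i<\mu$. The first claim follows from (\ref{ray}) with $f=1$ on $S$ and $f=-d_i/(\mu-d_i)$ on $C_i$. For $i\ne j$, the vector equal to $1/n_i$ on $C_i$, to $-1/n_j$ on $C_j$ and to $0$ elsewhere has sum zero. Hence $d_i/n_i+d_j/n_j\ge\mu_2(1/n_i+1/n_j)$, which gives the second claim.
\end{proof}

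\begin{proof}[\bf Proof of Theorem~\ref{size}]
Let $S$ attain the minimum in Theorem~\ref{bt}. Take $\mu\ge\mu_n$ and $0\le r\le\min\{1/2,\delta/\mu\}$, and put $\gamma=(1-2r)\mu$. By Lemma~\ref{cut},
$$\alpha'(G)-rn\ge(1-r)|S|+\sum_i\Big(\frac{n_i-1}2-rn_i\Big)\ge\sum_ig_i,
\quad\text{where } g_i=\frac12\Big(\frac{n_i(\gamma+d_i)}{\mu-d_i}-1\Big).$$
We always have $g_i\ge-r$, and $g_i\ge0$ if $d_i\ge\delta$. Since $n_i\ge\delta+1-d_i$, we also have $g_i\ge0$ if $Q(d_i)\ge0$, where
$$Q(d)=(\delta+1-d)(\gamma+d)-(\mu-d).$$

(i) Let $\mu=\mu_n$ and $r=\rho$, and let $\rho_3$ be the third term in the definition of $\rho$. Then $Q(\delta)=2(\delta-r\mu)\ge0$ and $Q(\mu_2)=2\mu(\delta+1-\mu_2)(\rho_3-r)\ge0$. By concavity, $Q\ge0$ on $[\mu_2,\delta]$. So at most one $g_i$ is negative by Lemma~\ref{cut}, and $\alpha'(G)\ge rn-r$.

(ii) Let $\mu=\max\{\mu_n,2\delta\}$ and $r=\delta/\mu$. Then $\gamma=\mu-2\delta$ and $Q(d)=(\delta-d)(\gamma+d-2)$, so $g_i<0$ implies $\gamma+d_i<2$. Suppose that $\alpha'(G)<\min\{rn,\lfloor n/2\rfloor\}$. Then some $g_i$, say $g_1$, is negative. Thus $\gamma<2$, and the hypothesis gives $\mu_2\ge2$. By Lemma~\ref{cut} no other $g_i$ is negative. Hence $n/2-1\ge\alpha'(G)\ge rn-1/2$, and so $\gamma n\ge\mu$.

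By (\ref{ray}), $d_1\ge2(1-n_1/n)$. With $\gamma+d_1<2$ this gives $2n_1/n>\gamma$. Therefore
$$n_1(\gamma+d_1)\ge\gamma n+(n-n_1)(2n_1/n-\gamma)\ge\mu,$$
contrary to $g_1<0$.
\end{proof}

We now show that the third term is attained. Fix integers $c>k\ge2$ and a real $\lambda$ with $1<\lambda c/k<2$, and let $m\to\infty$ through odd integers. Take $c$ copies of $K_m$ and an independent set $S$ of size $k$. Join each vertex of $S$ to $b=\lfloor\lambda m/k\rfloor$ vertices of each clique, so that no vertex has more than two neighbors in $S$. Then $\delta\sim m$. Also $\mu_n\sim cb$, because the two diagonal blocks of the Laplacian for the partition $(S,V\setminus S)$ have norm at most $cb$, and the off-diagonal block has norm $O(\sqrt m)$.

Lemma~\ref{cut} gives $\mu_2\le\lambda$. Let $f$ be a unit eigenvector for $\mu_2$, and obtain $g$ from it by averaging over each clique. The clique edges show that $m\|f-g\|^2\le2$, so the quadratic form of $f-g$ on $\partial S$ is at most $4/m$. If $g_i$ is the value of $g$ on the $i$-th clique and $\bar g$ is its mean on $S$, then the form of $g$ on $\partial S$ is
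$$bk\sum_{i=1}^c(g_i-\bar g)^2+bc\sum_{u\in S}(g_u-\bar g)^2\ge\frac{bk}m\|g-\bar g\mathbf 1\|^2\ge\frac{bk}m\|g\|^2=\lambda-o(1).$$
Hence $\mu_2\to\lambda$. It follows that $(1-2\rho_3)n\to c-k$, so $\rho=\rho_3$ and $\rho(n-1)=(n-c+k-1)/2+o(1)$. Theorem~\ref{bt} gives $\alpha'(G)\le(n-c+k)/2$. Thus $\alpha'(G)=\lceil\rho(n-1)\rceil$ for large $m$.

Taking $c=k+2$ large and $\lambda$ close to $2k/c$, we get graphs of even order with $\mu_n\le2\delta$ and $\mu_2$ arbitrarily close to $2$ that have no perfect matching.

\section{Proofs of the key lemma and Theorem~\ref{spread}}\label{s3}

The {\bf perfect matching polytope} $P(H)$ of a graph $H$ is the convex hull of the incidence vectors of its perfect matchings.

\begin{theorem}[Edmonds~\cite{Ed}]\label{ed}
A vector $x\ge0$ lies in $P(H)$ if and only if $x(\partial v)=1$ for every vertex $v$ and $x(\partial U)\ge1$ for every vertex set $U$ of odd size.
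\end{theorem}

Put $\varphi(w)=\max\{\ln w,-2\}$ for $w\ge0$. As usual, $0\ln0=0$.

\begin{lemma}\label{key}
Let $H$ be a graph on $2N$ vertices with edge weights $0<a_e\le1$. Suppose that all weighted degrees are at least $D$, and that all Laplacian eigenvalues except the smallest lie in $[256,2D]$. Then there are $w_e\in[0,2]$ such that $x_e=a_ew_e/D$ satisfies
$$x(\partial v)=1,\qquad x(\partial U)\ge1,\qquad\sum_ex_e\varphi(w_e)\le0$$
for every vertex $v$ and every non-empty proper vertex subset $U$.
\end{lemma}
\begin{proof}
Let $c=1/64$ and $k(w)=w\varphi(w)-w+1$. The function $k$ is continuous and convex. It suffices to find $w_e\in[0,2]$ such that, for all $v$ and $U$,
\begin{equation}\label{goal}
\sum_{e\in\partial v}a_ew_e=D,\qquad\sum_{e\in\partial U}a_e(w_e-c)\ge0,\qquad\sum_ea_e(1-k(w_e))\ge DN.
\end{equation}
Indeed, the first and third conditions give $\sum x_e\varphi(w_e)\le0$. For the cuts we may assume that $|U|\le N$. If $|U|\le D/2$, then $x(\partial U)\ge|U|-\frac2D|U|(|U|-1)\ge1$. Otherwise (\ref{ray}) gives $x(\partial U)\ge\frac cD\cdot128|U|\ge1$.

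Take multipliers $y_v\in\mathbb R$ and $z_U\ge0$ for the first two conditions. Put $\ell_{uv}=y_u+y_v$, and let $d_{uv}$ be the sum of $z_U$ over the sets $U$ that separate $u$ from $v$. By the minimax theorem, (\ref{goal}) has a solution provided that for each choice of multipliers there are $w_e\in[0,2]$ with
\begin{equation}\label{dual}
\sum_ea_e\big(R_e(w_e)+\ell_e+1\big)\ge D\sum_v\big(y_v+\tfrac12\big),
\quad\text{where } R_e(w)=(w-1)\ell_e-k(w)+(w-c)d_e.
\end{equation}
We will construct vectors $f_v$ such that
\begin{equation}\label{vec}
b_v:=2\|f_v\|^2+y_v+\tfrac12\ge0\qquad\text{and}\qquad\|f_u+f_v\|^2\le\max_{0\le w\le2}R_{uv}(w).
\end{equation}
Note that $\|f_u+f_v\|^2+\ell_{uv}+1=b_u+b_v-\|f_u-f_v\|^2$. So, by the degree condition and (\ref{ray}), the left side of (\ref{dual}) can then be made at least $D\sum b_v-2D\sum\|f_v\|^2$, which equals the right side.

Let $F$ be the odd function with $F(y)=y/2$ for $0\le y\le1$ and $F(y)=\frac12\sqrt{2y-1}$ for $y\ge1$. Both $F$ and $F^2$ are $\frac12$-Lipschitz, $F$ is concave on $[0,\infty)$, $F^2$ is convex, and $2F(y)^2\ge|y|-\frac12$. Put $F_v=F(y_v)$, $A_v=F_v^2$ and
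$$K_{uv}=\frac{2|F_uF_v|}{A_u+A_v+d_{uv}}=\int_0^\infty2|F_uF_v|\,\e^{-\tau(A_u+A_v)}\e^{-\tau d_{uv}}\,d\tau\in[0,1],$$
with $K_{uv}=0$ if $F_uF_v=0$. The matrix $(\e^{-\tau d_{uv}})$ is an entrywise product of positive semidefinite matrices, one for each $U$. Hence $(K_{uv})$ is positive semidefinite, and there are vectors $f_v$ with
$$\langle f_u,f_v\rangle=F_uF_v(1-\kappa+\kappa K_{uv}),\quad\text{where }\kappa=7c.$$
Then $\|f_v\|^2=A_v$, so $b_v\ge0$.

Fix an edge $uv$ and drop its subscript. Put $t=|\ell|$, $\Sigma=A_u+A_v$ and $\Pi=(F_u+F_v)^2\le t^2/4$. Then
\begin{equation}\label{norm}
\|f_u+f_v\|^2=\Pi-2\kappa(1-K)F_uF_v=\big(1-\kappa(1-K)\big)\Pi+\kappa(1-K)\Sigma .
\end{equation}

{\it Case 1: $F_uF_v<0$ or $t\le2$.} We claim that
\begin{equation}\label{c1}
\|f_u+f_v\|^2\le\min\{(1+\kappa)t^2/4,\ t/2\}+\kappa d.
\end{equation}
If $F_uF_v\ge0$, this holds because the left side is at most $\Pi$ and $t\le2$. If $F_uF_v<0$, the left side is
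$$(1-\kappa)\Pi+\kappa\Big(\Sigma-\frac{4A_uA_v}{\Sigma+d}\Big)\le(1-\kappa)\Pi+\kappa\frac{(A_u-A_v)^2}\Sigma+\kappa d.$$
Now (\ref{c1}) follows from $\Pi\le(A_u-A_v)^2/\Sigma\le\min\{2\Pi,|A_u-A_v|\}$ and $|A_u-A_v|\le t/2$.

Let $h=\min\{t,2\}$. If $\ell\le0$, take $w=\e^{-h}$. Since $\e^{-2}>1/8$, we have $w-c\ge\kappa$, and
$$(w-1)\ell-k(w)=(\e^{-h}-1+h)+(1-\e^{-h})(t-h)\ge(1+\e^{-2})\frac{h^2}4+\frac{t-h}2.$$
Here we used that $(\e^{-h}-1+h)/h^2=\int_0^1(1-\tau)\e^{-h\tau}d\tau$ is decreasing. So $R(w)$ is at least the right side of (\ref{c1}). If $\ell>0$, then $w=2-\e^{-h}$ does at least as well. Indeed $k(2-\e^{-h})\le k(\e^{-h})$, because $k'(1)=0$ and $k''(w)=1/w$ is decreasing on $(\e^{-2},2)$.

{\it Case 2: $F_uF_v\ge0$ and $t>2$.} Now $t=|y_u|+|y_v|$. Put $T=t-1>1$. Concavity of $F$ gives $\Pi\le4F(t/2)^2=T$, and convexity of $F^2$ gives $\Sigma\le F(t)^2\le3T/4$. Thus $1-K\ge d/(\Sigma+d)\ge4\min\{d,T\}/(7T)$, and (\ref{norm}) yields
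$$\|f_u+f_v\|^2\le T-\kappa(1-K)T/4\le T-c\min\{d,T\}.$$
If $\ell>0$, then $R(2)\ge T$. If $\ell<0$, then $R(0)=T-cd$ and $R(c)\ge T-cT$. This proves (\ref{vec}).
\end{proof}

We pass to smaller matchings by the standard device of adding new vertices.

\begin{lemma}\label{point}
Let $n\ge1000$ and let $s$ be admissible for $G$. Put $q=n-2s$, $N=n-s$ and $D=N\delta/s$. There are a convex combination $x$ of matchings of size $s$ and a vector $\theta\in[-2,2]^E$ such that, with $p_v=1-x(\partial v)$,
\\$(a)$ $x_e\le2/D$ and $x_e\e^{\theta_e}\le1/D$ for every edge $e$;
\\$(b)$ $|U|-2x(E[U])\ge1$ for every non-empty $U\subseteq V$, except for $U=V$ when $q=0$;
\\$(c)$ $\theta\cdot x-\sum_vp_v\ln p_v\ge q\ln N-q\ln q$.
\end{lemma}
\begin{proof}
Give weight $1$ to the edges of $G$. Add $q$ independent vertices, each joined to all of $V$ by edges of weight $\omega=\delta/s$. The resulting graph $H$ has $2N$ vertices, and its weighted degrees are at least $\min\{\delta+q\omega,n\omega\}=D$. Its Laplacian eigenvalues are $0$, the numbers $\mu_i+q\omega$ for $i\ge2$ and, if $q\ge1$, also $n\omega$ ($q-1$ times) and $(n+q)\omega=2D$. All are at most $2D$, since $\mu_n\le n\omega$.

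As $\mu_2\le2\delta$, the second smallest is $\mu_2+q\omega=\mu_2+\delta n/s-2\delta\ge1000$. It is also at least $256\omega$, because $q<256$ implies $s>n/3$ and $\omega<3$. So Lemma~\ref{key} applies after the weights and $D$ are divided by $\max\{1,\omega\}$.

By Theorem~\ref{ed}, the resulting $x$ lies in $P(H)$. Every perfect matching of $H$ has exactly $s$ edges in $G$. Restrict $x$ to $E$ and put $\theta_e=-\varphi(w_e)$. Then (a) and (b) are immediate. On the new edges $w_e=Nx_e$, so for $q\geq1$ convexity gives
$$\theta\cdot x\ge\sum_{e\notin E}x_e\ln(Nx_e)\ge\sum_{v\in V}p_v\ln(Np_v/q).$$
This is (c), since $p(V)=q$. For $q=0$, (c) is part of Lemma~\ref{key}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{spread}]
Read the convex combination in Lemma~\ref{point} as a probability distribution, and use (a).
\end{proof}

\section{The number of matchings of a given size}\label{s4}

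In the three lemmas below, $H$ is a graph on $2N$ vertices. For $y\in P(H)$, let $\Ent(y)$ be the largest entropy of a random perfect matching with mean $y$. For edge weights $a\ge0$, let $Z_s(a)=\sum_M\prod_{e\in M}a_e$, where $M$ runs over the matchings of size $s$. By Jensen's inequality,
\begin{equation}\label{gibbs}
\ln Z_N(a)\ge\Ent(y)+\sum_ey_e\ln a_e.
\end{equation}

The idea of counting through a fractional matching of large entropy is that of Cuckler and Kahn~\cite{CK}. It is shown in \cite{OAI} that $\Ent(y)\ge-\sum y_e\ln y_e-2N$. With Lemma~\ref{key}, this already gives $(\delta/\e^2)^{n/2}$ perfect matchings when $n$ is even, $\mu_n\le2\delta$ and $\mu_2\ge256$. For a tight bound, the loss $2N$ must be reduced to about $N$. We do this first for graphs with few short cycles, and then reach such graphs by random sampling. The first inequality of the next lemma is due to Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD}.

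\begin{lemma}\label{rank}
Let $0<\beta<1$, and let $E'\subseteq E(H)$ meet every cycle of length less than $L=12\beta^{-3}$. Let $y\in P(H)$ have positive entries, let $Q$ be the minimal face containing $y$, and put $b=|E(H)|-2N-\dim Q$. Then
$$b<N\qquad\text{and}\qquad b\le2\beta\sum_ey_e^{-1/2}+12\beta^{-2}|E'|.$$
\end{lemma}
\begin{proof}
Call an odd set $U$ tight if $y(\partial U)=1$, and let $\chi_U$ be the incidence vector of $\partial U$. By Theorem~\ref{ed}, the vectors $\chi_U$ with $U$ tight span a space of dimension $|E(H)|-\dim Q$. By the uncrossing lemma (see \cite[Lemma 2.2]{ST}), a laminar family of tight sets spans the same space. Choose a subfamily $\mathcal F$ that gives a basis modulo the span $W$ of the vectors $\chi_v$ of single vertices. Then $b\le|\mathcal F|$. By induction, a member $U$ contains at most $(|U|-1)/2$ members of $\mathcal F$, so $|\mathcal F|<N$.

No $U\in\mathcal F$ induces a forest. Otherwise the smaller side $X$ of a bipartition of $U$ satisfies $(|U|-1)/2=y(E[U])\le|X|\le(|U|-1)/2$. Then no edge leaves $U$ from $X$, and $\chi_U=\sum_{v\in U\setminus X}\chi_v-\sum_{v\in X}\chi_v\in W$.

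Give mass $L$ to each end of an edge of $E'$, and mass $1$ to the other vertices. The total mass is $\Omega\le2N+2L|E'|$, and every set of mass less than $L$ induces a forest. So $\mathcal F$, viewed as a rooted forest under inclusion, has at most $\Omega/L$ leaves. It therefore splits into at most $2\Omega/L$ increasing chains, in which each set after the first has its predecessor as its only child.

Cut each chain into segments, starting a new segment as soon as a set exceeds the first set of the current segment by mass at least $L$. These differences are pairwise disjoint, so there are at most $3\Omega/L$ segments. Let $B$ be the union of $\partial U$ over the first and last sets $U$ of all segments. Then $y(B)\le6\Omega/L\le\beta^3N+12|E'|$.

Let $U$ lie in a segment with first set $U_1$ and last set $U_2$, and put $R=U_2\setminus U_1$. Then $R$ induces a forest, $\partial R\subseteq B$ and $\partial U\subseteq B\cup E[R]$. The vertex-edge incidence matrix of a forest has independent columns, so $\chi_U\in W+\mathbb R^B$. Hence
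$$|\mathcal F|\le|B|\le\sum_{e\in B}\big(\beta y_e^{-1/2}+\beta^{-2}y_e\big)\le\beta\sum_ey_e^{-1/2}+\beta N+12\beta^{-2}|E'|.$$
Since $N\le\sum_ey_e^{-1/2}$, the lemma follows.
\end{proof}

The next proof is the covariance argument of \cite{OAI}, with a penalty term added so that Lemma~\ref{rank} can be used.

\begin{lemma}\label{girth}
With $\beta$ and $E'$ as in Lemma~\ref{rank}, every $y\in P(H)$ satisfies
$$\Ent(y)\ge-\sum_ey_e\ln y_e-(1+11\sqrt\beta)N-48\beta^{-5/2}y(E').$$
\end{lemma}
\begin{proof}
Put $c_e=9\beta+48\beta^{-2}$ for $e\in E'$ and $c_e=9\beta$ otherwise, and write $v_e=y_e(1-y_e)$. For $y\in P(H)$ and $\tau\ge0$, define (with $0/0=0$)
$$\Phi(y,\tau)=\Ent(y)+2N\tau+\sum_e\Big(y_e\ln y_e-(1-y_e)\ln(1-y_e)+\frac{c_ev_e}{\sqrt{v_e+\tau}}\Big).$$
It suffices to show that $\Phi\ge0$. The lemma then follows from $\tau=\beta$ and $-(1-y_e)\ln(1-y_e)\le y_e$.

The function $\Ent$ is concave on a polytope, and hence lower semicontinuous. So $\Phi$ attains its minimum at some $(y,\tau)$. If $y$ is a vertex of $P(H)$, the minimum is $2N\tau\ge0$. Suppose that it is not. Let $Q$ be the minimal face containing $y$, let $E^*=\{e:0<y_e<1\}$, and put $b=|E^*|-2y(E^*)-\dim Q$. The other coordinates are constant on $Q$, so $b$ is the quantity of Lemma~\ref{rank} for the graph formed by $E^*$.

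Every random perfect matching with mean in $Q$ is supported on the vertices of $Q$. Thus, on the relative interior of $Q$, the function $-\Ent$ is the Legendre transform of $\theta\mapsto\ln\sum_M\e^{\theta(M)}$, with $M$ running over these vertices. It is therefore smooth, and its Hessian at $y$ is the inverse, on the direction space of $Q$, of the covariance matrix $C$ of the maximizing distribution. The range of $C$ is this space, and $C_{ee}=v_e$. Also, for $v=t(1-t)$ with $0<t<1$,
$$\frac{d^2}{dt^2}\frac v{\sqrt{v+\tau}}=-(1-4v)\frac{v/4+\tau}{(v+\tau)^{5/2}}-\frac{v+2\tau}{(v+\tau)^{3/2}}\le-\frac1{4(v+\tau)^{3/2}}.$$
The Hessian of $\Phi(\cdot,\tau)$ along $Q$ is positive semidefinite at $y$. Multiplying it by $C$ and taking the trace, we get
$$0\le-\dim Q+\sum_{e\in E^*}(1-2y_e)-\Gamma=b-\Gamma,
\quad\text{where }\Gamma=\frac14\sum_{e\in E^*}\frac{c_ev_e}{(v_e+\tau)^{3/2}}.$$
If $\tau>0$, then $\partial\Phi/\partial\tau=0$, which says that $\Gamma=N$. If $\tau=0$, then $\Gamma\ge\frac94\beta\sum_{e\in E^*}y_e^{-1/2}+12\beta^{-2}|E'\cap E^*|$. In both cases Lemma~\ref{rank} gives $b<\Gamma$, a contradiction.
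\end{proof}

Write $x\e^\theta$ for the vector with entries $x_e\e^{\theta_e}$, and $t_+=\max\{t,0\}$. As in cut sparsification~\cite{BK}, we will sample only those edges that lie in well connected parts.

\begin{lemma}\label{sample}
For all $\varepsilon,\Lambda>0$ there is $\gamma>0$ such that, if $x\in P(H)$, $\sum_ex_e^2\le\gamma^2N$ and $|\theta_e|\le\Lambda$ for all $e$, then $\ln Z_N(x\e^\theta)\ge\theta\cdot x-(1+\varepsilon)N$.
\end{lemma}
\begin{proof}
Choose $\beta,\eta,\gamma$ in this order, each sufficiently small in terms of $\varepsilon$, $\Lambda$ and the previous ones. Put $L=12\beta^{-3}$ and $K=\eta^{-2}$. Implied constants depend only on $\Lambda$. The Cauchy-Schwarz inequality gives $\sum x_e^2\ge1/2$, so $N\ge1/(2\gamma^2)$ is large.

{\it Step 1: a partition.} Start with the single part $V(H)$. As long as some part can be split into two sets of size at least $K/8$, joined by edges of total $x$-weight less than $1/\eta$, split it. There are at most $16N/K$ splits. Call an edge {\it special} if it joins two different parts or has $x_e>\gamma$. The special edges have total weight at most $16\eta N+\gamma N$. Call a vertex {\it bad} if its special edges have weight more than $1/4$; there are $O(\eta N)$ such vertices. Let $E_0$ be the set of non-special edges with no bad end. The edges outside $E_0$ have total weight $O(\eta N)$.

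{\it Step 2: sampling.} Independently for $e\in E_0$, let $\xi_e=1/K$ with probability $Kx_e$ and $\xi_e=0$ otherwise. Put $\xi_e=0$ outside $E_0$, and let $a=\xi+\beta x$. Some outcome has the following properties.
\begin{itemize}
\item[(A)] $\big|\sum_{uv\in E_0}(x_{uv}-\xi_{uv})f_uf_v\big|\le3\eta N$ for all $f\in[-1,1]^{V(H)}$, and $\big|\sum_{e\in E_0}(x_e-\xi_e)\theta_e\big|\le3\Lambda\eta N$.
\item[(B)] At most $N$ edges lie on cycles of length less than $L$ in the support of $\xi$.
\item[(C)] $Z_N(a\e^\theta)\le2(1+\beta)^NZ_N(x\e^\theta)$.
\end{itemize}
Indeed, for fixed $t_e\in[-1,1]$, the sum $\sum_{E_0}t_e(x_e-\xi_e)$ has variance at most $N/K$ and terms bounded by $1/K$. By Bernstein's inequality, it exceeds $3\eta N$ in absolute value with probability at most $2\e^{-3N}$. By multilinearity we need only consider sign vectors $f$, so (A) fails with probability at most $2(4^N+1)\e^{-3N}$. The sum of $\prod x_e$ over the cycles of a given length in $E_0$ is at most $2N\gamma$. So the expected number of edges in (B) is at most $2L^2K^L\gamma N\le N/10$. By Markov's inequality, (B) and (C) fail with probabilities at most $1/10$ and $1/2$.

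{\it Step 3: restoring the degrees.} Minimize $z''(E_0)$ over vectors $z',z''$ on $E_0$, subject to $0\le z'\le\xi$, $0\le z''\le2x$ and the condition that $z=z'+z''$ has the same vertex sums as $x|_{E_0}$. This program is feasible, since we may take $z'=0$ and $z''=x$. By linear programming duality there are reals $\pi_v$ such that, with $\ell_{uv}=\pi_u+\pi_v$, the minimum equals
\begin{equation}\label{lp}
\sum_{e\in E_0}\big(x_e\ell_e-2x_e(\ell_e-1)_+-\xi_e(\ell_e)_+\big)\le\sum_{e\in E_0}(x_e-\xi_e)\big(1-|\ell_e-1|\big)_+.
\end{equation}
The function $(1-|t|)_+$ is the characteristic function of the Fej\'er distribution, so it is an average of functions $\cos\omega t$. Moreover $\cos\omega(\ell_{uv}-1)=f_uf_v-g_ug_v$, where $f_v$ and $g_v$ are the cosine and sine of $\omega(\pi_v-\frac12)$. So (A) bounds (\ref{lp}) by $6\eta N$. With $f=\mathbf 1$, it also gives $|z(E_0)-\xi(E_0)|\le3\eta N$. Hence the optimal $z$ satisfies $\|z-\xi\|_1=O(\eta N)$.

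Put $y=(1-\eta)z+\eta x$ on $E_0$ and $y=x$ elsewhere. Then
$$y(\partial v)=1,\qquad\eta x\le y\le\xi+2x,\qquad\|y-\xi\|_1=O(\eta N).$$

{\it Step 4: the odd cuts.} Let $|U|$ be odd. If some part has at least $K/8$ vertices both inside and outside $U$, then $y(\partial U)\ge\eta x(\partial U)\ge1$ by Step 1. Otherwise, for each part $X$, let $R_X$ be the smaller of $X\cap U$ and $X\setminus U$, so that $|R_X|<K/8$. The vector $y-x$ is supported on $E_0$ and has zero vertex sums, so
$$(y-x)(\partial U)=-2\sum_X(y-x)(E[R_X]).$$
Thus $y(\partial U)=x(\partial U)\ge1$, unless some $R_X$ contains an edge of $E_0$. In that case each end of this edge has $y$-weight at least $3/4$ on non-special edges. These edges lie in $X$ and have $y_e\le2/K$, so weight at most $1/4$ stays in $R_X$. Again $y(\partial U)\ge1$. Hence $y\in P(H)$.

{\it Step 5: counting.} Let $E'$ consist of the edges in (B) and the edges with $\xi_e=0$. Then $y(E')\le N/K+\|y-\xi\|_1=O(\eta N)$. Since $\xi\le a$ and $y\le2a/\beta$, we have $y_e\ln(y_e/a_e)\le\frac2\beta|y_e-\xi_e|$. By (A), $\theta\cdot y=\theta\cdot x+O(\eta N)$. Now (\ref{gibbs}) and Lemma~\ref{girth} give
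$$\ln Z_N(a\e^\theta)\ge\theta\cdot x-N-O\big(\sqrt\beta+\eta\beta^{-5/2}\big)N,$$
and (C) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{count}]
Fix $0<\beta<1/4$. All $o(\cdot)$ terms refer to $s_0\to\infty$ with $\beta$ fixed. Take $x,\theta,p,q,N,D$ from Lemma~\ref{point}, note that $D\ge s_0/2$, and discard the edges with $x_e=0$. Since $n$ may be much larger than $s$, we first reduce the number of vertices.

The {\it load} of a vertex $v$ is $x(\partial v)$, and the loads sum to $2s$. Color the vertices of load less than $\beta$ independently and uniformly with $s$ colors. Split each color class into groups of total load less than $2\beta$, at most one of which has load less than $\beta$. Contract each group to a new vertex, and turn the edges inside the group into edges from that vertex to one new pendant vertex. Then merge parallel edges, adding their $x$-values and taking the $x$-weighted mean of their $\theta$-values. Call the results $G'=(V',E')$, $x'$, $\theta'$ and $p'$.

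We have $|V'|\le5s/\beta$, $x'(E')=s$ and $\theta'\cdot x'=\theta\cdot x$. Choosing a preimage of each edge of a matching of $G'$ gives a matching of $G$. The new vertices have loads less than $2\beta$, and $t-t^2\le-(1-t)\ln(1-t)\le t$. By these facts and the convexity of the exponential function,
\begin{equation}\label{merge}
Z_s(x\e^\theta)\ge Z_s(x'\e^{\theta'})\qquad\text{and}\qquad-\sum p'_v\ln p'_v\ge-\sum p_v\ln p_v-4\beta s.
\end{equation}
Two distinct edges are merged with probability at most $1/s$ if they meet, and at most $2/s^2$ otherwise. So we can fix a coloring with $\sum(x'_e)^2\le2s/D+4$. Property (b) of Lemma~\ref{point} also holds for $x'$. Indeed, there are new vertices only if $q>0$, and adding a new vertex to a set $U$ increases $|U|-2x'(E[U])$.

Let $q'=|V'|-2s=p'(V')$. Form $H$ from $G'$ by adding $q'$ independent vertices joined to all of $V'$. Extend $x'$ and $\theta'$ to $x''$ and $\theta''$ by setting, on each added edge at $v\in V'$,
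$$x''_e=p'_v/q',\qquad\theta''_e=-\ln\max\{p'_v,\beta^2\}.$$
We check that $x''\in P(H)$, which is clear if $q'=0$. If an odd set consists of $U\subseteq V'$ and $j$ added vertices, then its cut has weight
$$\Big(1-\frac j{q'}\Big)\big(x'(\partial U)+p'(U)\big)+\frac j{q'}\big(x'(\partial U)+p'(V'\setminus U)\big).$$
For $\emptyset\ne U\ne V'$ this is at least $1$ by (b), as $x'(\partial U)+p'(U)=|U|-2x'(E[U])$. For $U=\emptyset$ it is $j\ge1$, and for $U=V'$ it is $q'-j\ge1$.

Since $\sum(x''_e)^2\le2s/D+5=o(s)$, Lemma~\ref{sample} applies with $\Lambda=2\ln(1/\beta)$. The added edges have $x''_e\e^{\theta''_e}\le1/q'$, and $t\ln(\beta^2/t)\le\beta^2$ for $t>0$. Therefore
$$\ln\Big(\frac{q'!}{(q')^{q'}}Z_s(x'\e^{\theta'})\Big)\ge\ln Z_{s+q'}(x''\e^{\theta''})\ge\theta\cdot x-\sum p'_v\ln p'_v-5\beta s-(s+q')-o(s).$$
By Stirling's formula, $\ln(q'!/(q')^{q'})=-q'+o(s)$. Using (\ref{merge}) and parts (a) and (c) of Lemma~\ref{point}, we obtain
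\begin{align*}
\ln m_s(G)\ge s\ln D+\ln Z_s(x\e^\theta)&\ge s\ln D+q\ln N-q\ln q-s-9\beta s-o(s)\\
&=s\ln\frac\delta s+\int_q^N\ln t\,dt-9\beta s-o(s).
\end{align*}
Finally, $\ln(N!/q!)\le\int_q^N\ln t\,dt+1+\ln\frac N{q+1}$ and $N/(q+1)\le s$. Choosing $\beta$ small and then $s_0$ large gives (\ref{main}).
\end{proof}

\end{document}
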